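\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}

\title{Discriminant coamoebas as signed zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Nilsson and Passare says that the coamoeba of a reduced $A$-discriminant in two variables, counted with multiplicity and added to a certain zonotope, covers the torus $(\R/2\pi\Z)^2$ as many times as the normalized volume of the convex hull of $A$.

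We give a short proof. The boundaries of the coamoeba and of the zonotope are given by one formula, with two different choices of signs. Reversing a sign translates half of the polygon by a period of the torus and inserts a parallelogram whose sides are periods. It therefore changes the covering multiplicity by an explicit constant, and the theorem follows. No edges have to be matched, and no areas or homology classes have to be computed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this note is the set of arguments of the points on a discriminantal curve. We first fix the notation, referring to \cite{GKZ} for background. Let $A$ be a configuration of $N=n+3$ points $\alpha_1,\ldots,\alpha_N$ in $\Z^n$. The same letter denotes the matrix with columns $(1,\alpha_j)$, and these columns are assumed to generate $\Z^{1+n}$. A \emph{Gale transform} of $A$ is an $N\times2$-matrix $B$ whose columns are a $\Z$-basis of the integer kernel of $A$. Its rows $b_j=(b_{j1},b_{j2})$, which we assume to be nonzero, span $\R^2$ and satisfy
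\begin{equation}\label{sum}
b_1+b_2+\ldots+b_N=0\,.
\end{equation}
Parallel rows are allowed. We write $d_B=n!\Vol(\conv(A))$.
\medskip

\textsc{Examples.} Three configurations will serve as illustrations. The first two are taken from \cite{NP}.

(\textit{i}) The rows $(0,1)$, $(-1,-1)$, $(1,0)$ belong to $A=(1\ 1\ 1)$. Here $d_B=1$.

(\textit{ii}) The rows $(0,1)$, $(-3,-2)$, $(2,1)$, $(1,0)$ belong to the points $1,2,3,0$ of $\Z$, that is, to the cubic discriminant. Here $d_B=3$.

(\textit{iii}) The rows $(1,0)$, $(-2,0)$, $(0,1)$, $(0,-2)$, $(1,1)$ include two parallel pairs. They belong to the points $(2,0)$, $(1,0)$, $(0,2)$, $(0,1)$, $(0,0)$, and $d_B=4$.
\medskip

The reduced $A$-discriminant curve is described by the \emph{Horn--Kapranov parametrization} \cite{K}, the rational mapping from $\C P_1$ to $\C_*^2$ given by
$$\Psi[t]=\Bigl(\,\prod_{j}\langle b_j,t\rangle^{b_{j1}},\ \prod_{j}\langle b_j,t\rangle^{b_{j2}}\Bigr),\qquad \langle b_j,t\rangle=b_{j1}t_1+b_{j2}t_2\,.$$
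Let $\Arg\colon\C_*^2\to\T^2=(\R/2\pi\Z)^2$ take the argument of each coordinate. We regard a point $\theta\in\T^2$ as a coset in $\R^2$. We identify a polygonal $2$-chain on $\T^2$ with its multiplicity function, which need only be known almost everywhere.

\begin{dfn}
The \emph{coamoeba chain} $\mathcal{A}_B'$ has as its multiplicity at $\theta$ the number of points $[t]\in\C P_1$ with $\Arg\Psi[t]=\theta$. The \emph{zonotope chain} $\Pi_B$ has as its multiplicity at $\theta$ the number of points of $\theta$ in the Minkowski sum of segments
$$\Pi_0=[0,\pi b_1]+\ldots+[0,\pi b_N]\,.$$
\end{dfn}

That $\mathcal{A}_B'$ really is a polygonal chain is part of Theorem~\ref{one}. Our goal is the main result of Nilsson and Passare \cite[Theorems 2 and 3]{NP}, the identity
\begin{equation}\label{main}
\mathcal{A}_B'+\Pi_B=d_B\,\T^2 .
\end{equation}
It is proved in Sections 2--4, where the only analytic tools are Sard's theorem and the basic properties of winding numbers. Section~5 is not needed for \eqref{main}. It recovers the other results of \cite{NP} in their original form.
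\smallskip

We close the introduction with some words on earlier work. We know of two proofs of \eqref{main}. In \cite{NP} the boundary of the coamoeba is found by following an indented contour in each half plane, and the sign of a Jacobian is obtained from Kapranov's theorem on the logarithmic Gauss mapping and an asymptotic expansion. The edges of the two chains are then cancelled in pairs, with an additional argument for parallel rows, and the multiplicity is found from two area formulas. Passare and Sottile \cite{PS} instead lift the problem to the coamoeba of a line in a torus of dimension $N-1$. They close it up with an auxiliary chain and compute the homology class of the sum by reduction to a list of planar cases. Their approach is aimed at higher dimensions, where it has been continued in \cite{NS}. We make no claim in that direction.

From \cite{NP} we keep the idea of counting preimages by a winding number. Two steps are different. First, we use a single real chart for both half planes, in which the contour is a circle and the sign of the Jacobian is immediate from \eqref{sum}. Second, one dissection (Proposition~\ref{flip}) replaces both the cancellation of edges and the computation of the multiplicity. The polygons to which it applies are virtual polygons in the sense of Pukhlikov and Khovanskii \cite{PK}; see \cite{KLM} for their description by winding numbers, and \cite{M} for the related index diagrams of real curves. Moving pieces of a figure by lattice vectors is of course a classical device. The last step, from determinants to the volume $d_B$, is standard Gale duality, compare \cite{BFS}. The formula needed there is quoted in \cite{NP}, and we include a proof.

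\section{The coamoeba as the image of a plane}

\noindent Write $\Pol(q_0,\ldots,q_m)$ for the closed polygonal curve that visits $q_0,\ldots,q_m$ and returns to $q_0$. For such a curve $\Gamma$, and any coset $\theta\in\T^2$ that does not meet it, put
$$W(\Gamma,\theta)=\sum_{p\in\theta}\wind(\Gamma,p)\,,$$
where $\wind$ is the winding number. This finite sum is the multiplicity at $\theta$ of the projection to $\T^2$ of the plane chain bounded by $\Gamma$.

The lines $\langle b_j,s\rangle=0$ divide $\R^2$ into $2r\ge4$ open sectors. Choose one vector in each sector, and number these vectors $s_\nu$ counterclockwise, with $\nu$ taken modulo $2r$. We choose them so that $s_{\nu+r}=-s_\nu$.

\begin{dfn}
For $\varepsilon\in\{\pm1\}^N$, the \emph{signed zonotope} $\Gamma_\varepsilon$ is the curve
$$\Gamma_\varepsilon=\Pol\bigl(p_\varepsilon(s_0),\ldots,p_\varepsilon(s_{2r-1})\bigr),\qquad\text{where}\quad p_\varepsilon(s)=\pi\sum_{j\,:\,\langle b_j,s\rangle<0}\varepsilon_jb_j\,.$$
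\end{dfn}

Now fix $v\in\R^2$ with $\langle b_j,v\rangle\ne0$ for all $j$, and let $\sigma_j=\sgn\langle b_j,v\rangle$. For $s\in\R^2$ the number $\langle b_j,s+iv\rangle$ has an argument $\varphi_j(s)$ strictly between $0$ and $\sigma_j\pi$. Thus
$$F\colon\R^2\to\R^2,\qquad F(s)=\sum_j\varphi_j(s)\,b_j$$
is a smooth mapping, equal to $\Arg\Psi[s+iv]$ modulo $2\pi\Z^2$.

Every non-real point $[t]\in\C P_1$ has exactly one representative of the form $s+iv$. Indeed, $\mathrm{Re}\,t$ and $\mathrm{Im}\,t$ are linearly independent, so $\lambda\mapsto\mathrm{Im}(\lambda t)$ is a bijection $\C\to\R^2$. At real points the arguments of $\Psi$ lie in $\pi\Z^2$. Hence, apart from four points of the torus, the multiplicity of $\mathcal{A}_B'$ at $\theta$ is $\sum_{p\in\theta}\#F^{-1}(p)$.

\begin{thm}\label{one}
Every regular value $p\notin\Gamma_\sigma$ of $F$ has exactly $-\wind(\Gamma_\sigma,p)$ preimages. Consequently $\mathcal{A}_B'$ has multiplicity $-W(\Gamma_\sigma,\theta)$ at almost every $\theta$.
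\end{thm}

\begin{proof}
The Jacobian matrix $F'(s)$ is the symmetric matrix of the quadratic form
$$Q(x)=-\sum_j\frac{\langle b_j,v\rangle\,\langle b_j,x\rangle^2}{\langle b_j,s\rangle^2+\langle b_j,v\rangle^2}\,.$$
By \eqref{sum} we have $Q(s)+Q(v)=-\sum_j\langle b_j,v\rangle=0$. Since $v\neq0$, the form $Q$ cannot be definite, so $\det F'(s)\le0$ everywhere.

Next let $|s|\to\infty$. The angle $\varphi_j(s)$ tends to $0$ when $\langle b_j,s\rangle\to+\infty$, and to $\sigma_j\pi$ when $\langle b_j,s\rangle\to-\infty$. So $F$ tends to the vertex $p_\sigma(s_\nu)$ along the ray through $s_\nu$. The closed cone spanned by $s_\nu$ and $s_{\nu+1}$ is crossed by just one of our lines, say $\langle b_k,s\rangle=0$. In this cone $\varphi_j$ tends uniformly to a constant if $b_j$ is not parallel to $b_k$, and otherwise $\varphi_j-\varphi_k$ is constant. Thus
$$F(s)=q+\varphi_k(s)\,b+o(1)$$
uniformly in the cone, for certain fixed vectors $q$ and $b$. The angle $\varphi_k$ stays between $0$ and $\sigma_k\pi$, which are its limits along the two bounding rays. Therefore $q+\varphi_k(s)\,b$ lies on the edge from $p_\sigma(s_\nu)$ to $p_\sigma(s_{\nu+1})$.

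Let $p\notin\Gamma_\sigma$. For all large $R$, each of the $2r$ corresponding arcs of the counterclockwise circle $C_R=\{|s|=R\}$ is thus mapped into a convex neighborhood of its edge that avoids $p$. Hence $F^{-1}(p)$ is compact, and a linear homotopy from the arcs to the edges gives
\begin{equation}\label{circle}
\wind(F(C_R),p)=\wind(\Gamma_\sigma,p)\,.
\end{equation}
If $p$ is a regular value, the left side is the sum of the signs of $\det F'$ over the preimages of $p$, and each sign is $-1$. This proves the first statement. The second follows from Sard's theorem.
\end{proof}

\textsc{Examples.} We take $v=(1,1)$ in all three cases. In case (\textit{i}) this gives $\sigma=(1,-1,1)$. Starting from $s_0=(1,-2)$, the vertices of $\Gamma_\sigma$ are $\pi$ times
$$(0,1),\ (1,2),\ (1,1),\ (2,1),\ (1,0),\ (1,1)\,.$$
The curve runs clockwise around two triangles, which form the familiar coamoeba of a line. In case (\textit{ii}) the only negative sign is again $\sigma_2$, and in case (\textit{iii}) the negative signs are $\sigma_2$ and $\sigma_4$.

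\section{The zonotope and changes of sign}

\noindent Let $\mathbf{1}=(1,\ldots,1)$. The point $p_{\mathbf 1}(s_\nu)$ is the vertex of $\Pi_0$ at which $\langle\,\cdot\,,s_\nu\rangle$ is smallest, as one sees by minimizing over each segment separately. So $\Gamma_{\mathbf 1}$ is the counterclockwise boundary of $\Pi_0$, and $\Pi_B$ has multiplicity $W(\Gamma_{\mathbf 1},\theta)$ almost everywhere. It remains to see how $W(\Gamma_\varepsilon,\theta)$ depends on the signs.

The function $W(\Gamma,\theta)$ is additive in the cycle $\Gamma$, and it does not change when $\Gamma$ is translated by a vector in $2\pi\Z^2$. Moreover, for $u,w\in2\pi\Z^2$,
\begin{equation}\label{par}
W\bigl(\Pol(q,\,q+u,\,q+u+w,\,q+w),\theta\bigr)=\det(u,w)/4\pi^2 .
\end{equation}
Indeed, both sides vanish if $u$ and $w$ are dependent. Otherwise the parallelogram is a fundamental domain for $\Z u+\Z w$, which has index $|\det(u,w)|/4\pi^2$ in $2\pi\Z^2$, and the winding number inside it is $\sgn\det(u,w)$.

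\begin{pro}\label{flip}
For almost every $\theta$, the number
$$W(\Gamma_\varepsilon,\theta)-\frac14\sum_{j<k}\varepsilon_j\varepsilon_k\,|\det(b_j,b_k)|$$
is the same for all $\varepsilon\in\{\pm1\}^N$.
\end{pro}

\begin{proof}
Suppose that $\varepsilon_k=-1$, and let $\varepsilon'$ be obtained by reversing this one sign. It suffices to show that
\begin{equation}\label{step}
W(\Gamma_{\varepsilon'},\theta)-W(\Gamma_\varepsilon,\theta)=\frac12\sum_{j\ne k}\varepsilon_j\,|\det(b_j,b_k)|\,.
\end{equation}
Shift the numbering of the sectors so that $\langle b_k,s_\nu\rangle<0$ exactly for $\nu=1,\ldots,r$. Put $p_\nu=p_\varepsilon(s_\nu)$ and $u=2\pi b_k$. Then
$$\Gamma_{\varepsilon'}=\Pol(p_0,\ p_1+u,\ldots,p_r+u,\ p_{r+1},\ldots,p_{2r-1})\,.$$
The differences $p_1-p_0$ and $p_{r+1}-p_r$ arise from crossing the line $\langle b_k,s\rangle=0$, so they are multiples of $u$. We may therefore insert the vertex $p_0+u$ after $p_0$, and the vertex $p_r$ after $p_r+u$. Each is collinear with its two neighbors, so the cycle is unchanged.

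Now cut $\Gamma_\varepsilon$ along the diagonal from $p_0$ to $p_r$ into the halves $H=\Pol(p_0,\ldots,p_r)$ and $K=\Pol(p_r,\ldots,p_{2r-1},p_0)$. If $H_u$ is the translate of $H$ by $u$, then
$$\Gamma_\varepsilon=H+K\,,\qquad \Gamma_{\varepsilon'}=H_u+K+\Pol(p_0,\,p_0+u,\,p_r+u,\,p_r)\,.$$
Since $s_r=-s_0$, the diagonal is
$$w=p_r-p_0=\pi\sum_j\varepsilon_j\sgn\langle b_j,s_0\rangle\,b_j\,.$$
It belongs to $2\pi\Z^2$, because $\sum\pm b_j\equiv\sum b_j=0$ modulo $2$. The contributions of $H$ and $H_u$ to $W$ are equal, so by \eqref{par} the left side of \eqref{step} is
$$\frac{\det(u,w)}{4\pi^2}=\frac12\sum_j\varepsilon_j\sgn\langle b_j,s_0\rangle\det(b_k,b_j)\,.$$
Finally, $\det(b_k,b_j)=\langle b_j,\xi\rangle$, where $\xi=(-b_{k2},b_{k1})$ spans the ray separating the sectors of $s_0$ and $s_1$. So this determinant is either zero or of the same sign as $\langle b_j,s_0\rangle$, and \eqref{step} follows.
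\end{proof}

\textsc{Examples.} In cases (\textit{i}) and (\textit{ii}) a single reversal turns $\Gamma_\sigma$ into $\Gamma_{\mathbf 1}$. In case (\textit{i}) the inserted parallelogram has sides $2\pi(-1,-1)$ and $2\pi(1,0)$, and covers the torus once. In case (\textit{ii}) it has sides $2\pi(-3,-2)$ and $2\pi(3,1)$, and covers the torus three times.

\section{The covering of the torus and its multiplicity}

\noindent We can now add the two chains.

\begin{thm}\label{two}
One has $\mathcal{A}_B'+\Pi_B=m_B\T^2$, where
$$m_B=\frac12\sum_{j<k,\ \sigma_j\ne\sigma_k}|\det(b_j,b_k)|\,.$$
In particular, $\mathcal{A}_B'+\Pi_B$ is a cycle.
\end{thm}

\begin{proof}
At almost every $\theta$ the sum has multiplicity $W(\Gamma_{\mathbf 1},\theta)-W(\Gamma_\sigma,\theta)$, by Theorem~\ref{one}. By Proposition~\ref{flip} this equals $\frac14\sum_{j<k}(1-\sigma_j\sigma_k)|\det(b_j,b_k)|=m_B$.
\end{proof}

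So far we have only used that the $b_j$ are nonzero integer vectors that span $\R^2$ and satisfy \eqref{sum}, which is the generality of \cite{PS}. The configuration $A$ enters in the last step of the proof of \eqref{main}.

\begin{thm}\label{three}
The multiplicity $m_B$ equals $d_B=n!\Vol(\conv(A))$.
\end{thm}

\begin{proof}
Let $\eta\ne0$ be orthogonal to $v$, so that $\eta$ is parallel to no $b_j$. Call $j<k$ an \emph{$\eta$-pair} if $\eta$ is a combination of $b_j$ and $b_k$ with positive coefficients. Two such vectors are necessarily independent. A pair of independent vectors has $\sigma_j\ne\sigma_k$ precisely when it is an $\eta$-pair or a $(-\eta)$-pair, and it cannot be both. By the symmetry between $\eta$ and $-\eta$, it is enough to prove
\begin{equation}\label{gale}
\sum_{\eta\text{-pairs}}|\det(b_j,b_k)|=d_B\,.
\end{equation}

For independent $b_j,b_k$ let $\Delta_{jk}=\conv\{\alpha_l\,;\ l\ne j,k\}$. Consider the quotient of $\Z^N$ by $B\Z^2$ and the unit vectors $e_l$, $l\ne j,k$. Dividing first by the $e_l$, we see that its order is $|\det(b_j,b_k)|$. Dividing first by $B\Z^2$, we identify it with $\Z^{1+n}$ modulo the columns $(1,\alpha_l)$, $l\ne j,k$. Hence $|\det(b_j,b_k)|=n!\Vol(\Delta_{jk})$. So \eqref{gale} will follow if almost every $x\in\conv(A)$ lies in $\Delta_{jk}$ for exactly one $\eta$-pair.

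Take $x\in\conv(A)$ outside the convex hull of any $n$ of the points. The solutions of $A\lambda=(1,x)$ form a plane $\lambda_l=\lambda_l^0+\langle b_l,s\rangle$, $s\in\R^2$. The nonnegative ones form a nonempty compact polygon $P$, at each point of which at most two coordinates $\lambda_l$ vanish. The vertices of $P$ therefore correspond bijectively, through the equations $\lambda_j=\lambda_k=0$, to the independent pairs with $x\in\Delta_{jk}$. Near such a vertex $P$ is the quadrant $\lambda_j,\lambda_k\ge0$. Writing $\eta=c_jb_j+c_kb_k$, with $c_j,c_k\ne0$, we have
$$\langle\eta,s\rangle=c_j\lambda_j+c_k\lambda_k+\text{const}\,.$$
Thus the vertex minimizes $\langle\eta,s\rangle$ on $P$ if and only if $j<k$ is an $\eta$-pair, and it is then the only minimum point. Since the minimum is attained at some vertex, exactly one $\eta$-pair occurs.
\end{proof}

\textsc{Examples.} Listing the nonzero determinants in Theorem~\ref{two}, we get $m_B=(1+1)/2=1$ in case (\textit{i}), $m_B=(3+1+2)/2=3$ in case (\textit{ii}), and $m_B=(2+2+2+2)/2=4$ in case (\textit{iii}). These are the volumes found in the introduction.

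\section{Ordered rows and exceptional points}

\noindent In \cite{NP} the rows are numbered so that the numbers $\beta_j=-b_{j1}/b_{j2}$ are nonincreasing, with $\beta_j=-\infty$ when $b_{j2}=0$. To obtain the formulas given there, we adopt this numbering and take $v=(1,T)$ with $T>\beta_1$.
\smallskip

The vectors $\sigma_jb_j$ then lie in clockwise order in an open half plane, so for $j<k$ we have $\det(b_j,b_k)=-\sigma_j\sigma_k|\det(b_j,b_k)|$. Theorem~\ref{two} becomes
$$m_B=\frac12\sum_{j<k}\max\{\det(b_j,b_k),0\}\,,$$
as in \cite[Theorem 2]{NP}. Subtracting the classical value $\Area(\Pi_0)=\pi^2\sum_{j<k}|\det(b_j,b_k)|$, see \cite{S}, from $4\pi^2m_B$, we find that the coamoeba chain has area $\pi^2\sum_{j<k}\det(b_j,b_k)$. This is \cite[Proposition 1]{NP}, now a consequence of the main theorem.
\smallskip

As $s$ turns clockwise from $v$ to $-v$, it crosses the lines $\langle b_j,s\rangle=0$ in the order of their indices. At its crossing the row $b_j$ adds $\pi b_j$ to $p_\sigma(s)$, whatever the sign $\sigma_j$. During the next half turn it adds $-\pi b_j$. So $\Gamma_\sigma$, run backwards, consists of two polygons starting at $p_\sigma(v)$, with edges $\pi b_1,\ldots,\pi b_N$ and $-\pi b_1,\ldots,-\pi b_N$, where parallel rows are added together. On the line $\R v$ the mapping $F$ has values in $\pi\Z^2$, so it is constant there and equal to its limit $p_\sigma(v)$. The principal branch of $\Arg\circ\Psi$ in \cite{NP} is, in our chart, $F$ plus the vector of $2\pi\Z^2$ that moves $p_\sigma(v)$ into $\{0,\pi\}^2$. The same translation takes the two polygons to the cycle called $\Gamma_0$ there. Hence Theorem~\ref{one} gives \cite[Theorem 1]{NP} at regular values. The remaining values are covered by the following statement.

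\begin{pro}
Every $p\notin\Gamma_\sigma$ has exactly $-\wind(\Gamma_\sigma,p)$ preimages under $F$, if each is counted with the ramification index of $\Psi$ at the corresponding point.
\end{pro}

\begin{proof}
Suppose that $F(s)=p$. Then $s\notin\R v$, the mapping $\Psi$ is not constant, and $[s+iv]=[1:t_0]$ with $t_0$ non-real. Near $s$ we may use $t$ as a coordinate. Let $\zeta_1(t)$, $\zeta_2(t)$ be local logarithms of the components of $\Psi[1:t]$. By \eqref{sum},
$$\zeta_1'(t)+t\,\zeta_2'(t)=\sum_jb_{j2}=0\,.$$
So if $z=\zeta_2(t)-\zeta_2(t_0)$, then $\zeta_1(t)-\zeta_1(t_0)=-t_0z+o(|z|)$, and the ramification index is the order $e$ to which $z$ vanishes at $t_0$. Taking imaginary parts,
$$F-p=\bigl(-\mathrm{Im}(t_0z),\ \mathrm{Im}\,z\bigr)+o(|z|)\,.$$
The leading term is an invertible real linear function of $z$, since $t_0\notin\R$. Hence the preimage is isolated and has local degree $\pm e$, and the sign is negative because $\det F'\le0$. The local degrees add up to the winding number \eqref{circle}.
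\end{proof}

\textit{Remark.} The index $e$ exceeds $1$ only at the finitely many zeros of the rational function $\zeta_2'$. Such zeros can be non-real: in the third example of \cite{NP} they are the roots of $4t^2+t+1$. So the Jacobian may vanish at isolated non-real points, contrary to an assertion in the proof of \cite[Theorem 1]{NP}. This has no effect on any of the identities between chains.

\end{document}
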